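# Convergence to a terrace of travelling waves for threshold voting on branching random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriechbaum, Ryzhik and Zeitouni showed that the outcome of a threshold voting model on a branching random walk splits into finitely many tight clusters. They proved convergence only in the nondegenerate bistable case, and left open which clusters merge. We prove that for every nontrivial threshold model the distribution function converges uniformly to a terrace of travelling waves. Each cluster converges in law about its median, and two adjacent clusters merge exactly when some travelling wave crosses the level between them. The steps may have any bounded, compactly supported density. We assume neither log-concavity, nor a KPP condition, nor nondegeneracy of the fixed points.

## 1. Introduction

We study the recursion

$$u_{n+1}=g(q*u_n).\tag{1}$$

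In the random threshold model of [KRZ], each particle in generation $n$ of a branching random walk with step density $q$ takes its position as its value. Each earlier particle takes a randomly chosen order statistic of its children's values. The distribution function of the value $M_n$ at the root solves (1), with $u_0=\mathbf 1_{[0,\infty)}$. The maps $g$ that arise are exactly the polynomials with $g(0)=0$, $g(1)=1$ and $g'>0$ on $(0,1)$.

### Previous results

Suppose $g\ne\mathrm{id}$, and let $0=\gamma_0<\dots<\gamma_N=1$ be its fixed points. The $j$-th *cluster* is $M_n$ conditioned to lie between its $\gamma_{j-1}$- and $\gamma_j$-quantiles.

Theorem 3.1 of [KRZ] says that each cluster is tight about its median. It follows earlier tightness theorems of Dekking–Host [DH] and Bramson–Zeitouni [BZ]. Convergence was known in three situations:

* for the maximum of a branching random walk, where $g$ is a probability generating function (Aïdékon [A], Bramson–Ding–Zeitouni [BDZ]);
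* for KPP-type $g$ under log-concavity-type assumptions on $q$ (Lui [L1], Bachmann [B]);
* for bistable $g$, meaning $N=2$ and $g'(0),g'(1)<1$ ([KRZ, Section 4]; see also Lui [L2]).

For reaction–diffusion equations, convergence to terraces goes back to Fife–McLeod [FM]. It was proved in great generality by Ducrot–Giletti–Matano [DGM] and Poláčik [P], using the fact that the number of intersections of two solutions cannot increase. That tool is unavailable for (1) with general $q$. Giletti–Rossi [GR] obtain uniqueness of terraces and spreading speeds for periodic parabolic equations without it, assuming nondegenerate equilibria, stable extreme states and nonzero speeds.

### New results

We assume throughout:

* $q$ is a bounded, compactly supported probability density;
* $g\in C^2[0,1]$, $g(0)=0$, $g(1)=1$, $g'>0$ on $(0,1)$, and $\{g'=1\}$ is finite;
* $u_0$ is the distribution function of a compactly supported probability measure.

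This covers every model in [KRZ, Theorem 3.1]. By Rolle's theorem there are finitely many fixed points $\gamma_j$. A fixed point $\gamma$ is *attracting from above* if $g'<1$ just above $\gamma$, and *repelling from above* if $g'>1$ there. We use the same terms from below.

Passing to a moving frame, we assume that **$q$ has mean zero**. Put $\Lambda(\lambda)=\log\int e^{-\lambda z}q(z)\,dz$. When $g'(0)>1$, put

$$\kappa=\log g'(0),\qquad s_*=\min_{\lambda>0}\frac{\kappa+\Lambda(\lambda)}{\lambda}>0,$$

and let $\lambda_*$ be the minimizer.

A *wave* of speed $c$ is a nonconstant nondecreasing $\phi:\mathbb R\to[0,1]$ with $g(q*\phi)=\phi(\cdot-c)$. Its *ends* $\phi(\pm\infty)$ are fixed points. It *crosses* every level strictly between its ends. A *platform* is a fixed point crossed by no wave. Let $0=p_0<\dots<p_r=1$ be the platforms.

**Theorem 1.** There are waves $\phi_1,\dots,\phi_r$ with speeds $v_1\le\dots\le v_r$, depending only on $g$ and $q$, such that $\phi_i$ has ends $p_{i-1},p_i$ and the following holds. For every $u_0$ there are sequences $m_n^i$ with

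$$\sup_{x\in\mathbb R}\Big|u_n(x)-\sum_{i=1}^r\big(\phi_i(x-m_n^i)-p_{i-1}\big)\Big|\to0,$$

$$m^i_{n+1}-m^i_n\to v_i,\qquad m_n^{i+1}-m_n^i\to\infty .$$

Moreover:

1. If $p_{i-1}$ is repelling from above, then $v_i<0$, and $v_i$ is the largest speed of a wave with ends $p_{i-1},p_i$. If $p_i$ is repelling from below, then $v_i>0$, and $v_i$ is the smallest such speed. In the remaining case, $\phi_i$ is the only wave with these ends, up to translation.
2. An interior fixed point that is repelling on both sides is not a platform.

**Corollary.** In every threshold model with $g\neq \mathrm{id}$:

1. Each cluster, centred at its median, converges in law.
2. The distance between the medians of clusters $j$ and $j+1$ has a finite limit if some wave crosses $\gamma_j$. Otherwise it tends to infinity.
3. The following are equivalent: $M_n-\operatorname{med}M_n$ is tight; it converges in law; there is a wave with ends $0,1$.

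For example, the binary–ternary min–max model of [KRZ] has $g(t)-t=t(1-t)(2(1-p)t-1)$. It therefore converges in law about its median for every $p\in[0,1]$. The results of [KRZ] and [A] cover $p<1/2$ and $p=1$.

The next theorem contains the linear centring proved in [KRZ] for bistable $g$. It also covers pushed fronts and terraces with several waves.

**Theorem 2.** Suppose that the lower end of $\phi_i$ satisfies one of the following:

* (a) $g'(p_{i-1})<1$, and $v_{i-1}<v_i$ if $i>1$;
* (b) $i=1$, $0$ is repelling from above, and either $g'(0)=1$ or $v_1<-s_*$.

Suppose that the upper end satisfies the mirror image of (a) or (b). Then $m_n^i-nv_i$ converges.

In the other cases we do not determine the sublinear part of $m_n^i$.

The proof classifies the entire solutions that arise as limits of $u_n$. Section 3 bounds their tails. Section 4 uses invariant measures to show that each cluster has a speed, uniformly over time windows. Sections 5 and 6 use the sliding method [BN] to show that the limits are waves and are unique.

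## 2. Preliminaries

Write $PF=q*F$, $QF=g(PF)$ and $G=\max g'$. The map $Q$ preserves order and commutes with translations. Our hypotheses are invariant under the reflection

$$u(x)\mapsto1-u(-x),\qquad q(x)\mapsto q(-x),\qquad g(t)\mapsto1-g(1-t).$$

We use the resulting mirror images of our statements freely.

### Random walk estimates

Let $S_k$ be the random walk with step density $q$, and let $q_k$ be its density. For $s=\Lambda'(\lambda)$ put $I(s)=\lambda s-\Lambda(\lambda)$, so that $I'(s)=\lambda$. For $\lambda>0$, Cramér's theorem gives $\mathbb P(S_k\le-sk)\le e^{-kI(s)}$, with equality up to a factor $e^{o(k)}$.

Since $q$ has no atoms, $I(\Lambda'(\lambda))\to\infty$ as $|\lambda|\to\infty$. In particular $\lambda_*$ exists, $s_*=\Lambda'(\lambda_*)$ and $I(s_*)=\kappa$.

For bounded $\lambda$, the tilted densities $e^{-\lambda z-\Lambda(\lambda)}q(z)$ are uniformly bounded and have a common compact support. Their characteristic functions are thus bounded in $L^2$, and their moduli are uniformly below $1$ outside any neighbourhood of $0$. So the local central limit theorem [F, XV.5] applies to them uniformly. It gives $\|q_k\|_\infty\to0$ and, for $z=-k\Lambda'(\lambda)$ and $i\in\{0,1\}$,

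$$q_{k+i}(z+h)=(1+o(1))\frac{e^{\lambda(z+h)+(k+i)\Lambda(\lambda)}}{\sqrt{2\pi k\Lambda''(\lambda)}},\tag{2}$$

uniformly for bounded $\lambda$ and $h$.

### Two maximum principles

An *entire solution* is a sequence $(U_n)_{n\in\mathbb Z}$ of nondecreasing functions $\mathbb R\to[0,1]$ with $U_{n+1}=QU_n$. Each $U_n$ is Lipschitz with constant $G\|q\|_\infty$.

**Lemma 1.** If two entire solutions satisfy $V\le U$ and agree at one point $(n,x)$, then $V\equiv U$.

*Proof.* Put $w=U-V$ and suppose $w_0(0)=0$. Since $g$ is strictly increasing, induction shows that $w_{-k}$ vanishes on $-\operatorname{supp}q_k$. By (2), for any fixed $\lambda>0$ and all large $k$, this set contains $[k\Lambda'(-\lambda),k\Lambda'(\lambda)]$. Therefore

$$w_0(x)\le G^kP^kw_{-k}(x)\le G^k\,\mathbb P\big(x-S_k\notin[k\Lambda'(-\lambda),k\Lambda'(\lambda)]\big).$$

For large $\lambda$ the right side tends to $0$, by Cramér's bound. So $w_0\equiv0$, and then $w_n\equiv0$ at all later and earlier times. ∎

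Comparing $U$ with its translates shows that a spatially nonconstant entire solution is strictly increasing in $x$.

**Lemma 2.** Let $w_n:\mathbb R\to[0,1]$, $n\le n_0$, be measurable with $w_{n+1}\le aPw_n$. Then $w\equiv0$ in each of the following cases.

(A) $a\le1$ and

$$\limsup_{n\to-\infty}\operatorname{Leb}\{w_n>\varepsilon\}<\infty\quad\text{for every }\varepsilon>0.\tag{3}$$

(B) For some real $\lambda,c$, we have $ae^{\Lambda(\lambda)+\lambda c}<1$ and $w_n(x)\le e^{\lambda(x-cn)+o(|n|)}$ uniformly in $x$.

*Proof.* We have $w_n\le a^kP^kw_{n-k}$. In case (A) this is at most $\varepsilon+C_\varepsilon\|q_k\|_\infty$ for large $k$. In case (B) it is at most $e^{\lambda x+o(k)}(ae^{\Lambda(\lambda)+\lambda c})^k$. Let $k\to\infty$. ∎

### Tightness and limit solutions

Replacing $u_0$ by $u_1$, we may assume that the $u_n$ are uniformly Lipschitz. Put $\theta_j=(\gamma_{j-1}+\gamma_j)/2$, and let $x_n^j$ be the midpoint of the interval $\{u_n=\theta_j\}$. This is a median of the $j$-th cluster.

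Choose $B$ so that $q$ and the laws given by $u_0,u_1$ are supported in $[-B/2,B/2]$. By induction,

$$u_n(x-B)\le u_{n+1}(x)\le u_n(x+B),\qquad |x^j_{n+1}-x^j_n|\le B.\tag{4}$$

Since $u_{n+1}(x-B)\le g(u_n(x))\le u_{n+1}(x+B)$, we obtain a pointwise form of the Dekking–Host argument:

$$u_n(x-2B)\le g(u_n(x))\le u_n(x+2B).$$

The forward and backward $g$-orbits of $\theta_j$ tend to the two endpoints of $(\gamma_{j-1},\gamma_j)$. Hence there is a function $\omega(L)\to0$ such that, for all $n$ and $j$,

$$u_n(x_n^j-L)\le\gamma_{j-1}+\omega(L),\qquad u_n(x_n^j+L)\ge\gamma_j-\omega(L).\tag{5}$$

In either bound we may take $\omega(L)=Ce^{-\lambda_0L}$, with $\lambda_0>0$, if $g'\ne1$ at the fixed point involved. Estimate (5) is the conditional tightness theorem of [KRZ].

Let $\Omega$ be the set of spatially nonconstant, locally uniform limits $U_n(x)=\lim_k u_{n+n_k}(x+y_k)$ with $n_k\to\infty$. These are entire solutions. By (4), the limits $\alpha_U=U_n(-\infty)$ and $\beta_U=U_n(+\infty)$ do not depend on $n$, so they are fixed points.

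Put $J(U)=\{j:\alpha_U<\theta_j<\beta_U\}$. For $j\in J(U)$ define $X_n^j=X_n^j(U)$ by $U_n(X_n^j)=\theta_j$. By strict monotonicity, $x^j_{n+n_k}-y_k$ tends to $X_n^j$ if $j\in J(U)$, and to $\pm\infty$ otherwise. Thus (4), (5) and the uniform estimates below pass to $U$.

The set $\Omega_j=\{U\in\Omega:U_0(0)=\theta_j\}$ is compact. By (5), it contains every limit with $y_k=x^j_{n_k}$.

## 3. Tails at repelling fixed points

**Lemma 3.** Suppose that $\gamma=\gamma_{j-1}$ is repelling from above.

1. There is $m\geq1$ such that $X^j_{n+m}\le X^j_n-1$ for every $U\in\Omega$ with $\alpha_U=\gamma$.
2. If $\gamma>0$ is also repelling from below, then $x_n^j-x_n^{j-1}$ is bounded. In particular, $\gamma\notin\{\alpha_U,\beta_U\}$ for all $U\in\Omega$.
3. If $g'(\gamma)=1$, then for all small $\lambda>0$ we have $u_n(x)-\gamma\le C_\lambda e^{\lambda(x-x_n^j)}$ for all $n,x$.

*Proof.* Let $F=\gamma+(\theta_j-\gamma)\mathbf 1_{[0,\infty)}$. Since $g\ge\mathrm{id}$ on $[\gamma,\gamma_j]$, the central limit theorem gives $\eta>0$ with

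$$Q^kF(-\sqrt k)\ge P^kF(-\sqrt k)\ge\gamma+\eta$$

for all large $k$. Choose $l$ so that the iterate $g^l(\gamma+\eta)$ exceeds $\theta_j$. Then choose $k$ large with $\sqrt k\ge lB+1$. For $m=k+l$ we get $Q^mF(-1)>\theta_j$.

The map $Q^m$ is Lipschitz in the supremum norm and has range of dependence at most $mB$. So, with $L_0=mB+1$ and some $\delta>0$,

$$u_n(x_n^j-L_0)\ge\gamma-\delta\quad\Longrightarrow\quad x^j_{n+m}\le x_n^j-1.\tag{6}$$

This proves part 1.

For part 2, suppose the gap $x_n^j-x_n^{j-1}$ is large. By (5), both (6) and its mirror image apply, so the gap decreases over the next $m$ steps. By (4) it is therefore bounded.

For part 3, recall that $\Lambda'(0)=0$. So for small $\lambda>0$ there is $a>1$ with $a^me^{m\Lambda(\lambda)}\le e^\lambda$. Put

$$A_n=\sup_x\,(u_n(x)-\gamma)^+e^{-\lambda(x-x_n^j)}<\infty .$$

By (4) and (5), there is $L$ such that for $x\le x^j_{n+m}-L$,

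$$(u_{n+m}(x)-\gamma)^+\le a^mP^m(u_n-\gamma)^+(x)\le A_ne^{\lambda(x-x_n^j+1)}.$$

If $x^j_{n+m}\le x^j_n-1$, this gives $A_{n+m}\le\max(A_n,e^{\lambda L})$. Otherwise $u_n(x_n^j-L_0)<\gamma$ by (6). Then $u_{n+m}\le\gamma$ to the left of $x^j_{n+m}-L_0-2mB$, so $A_{n+m}\le e^{\lambda(L_0+2mB)}$. Hence $A_n$ is bounded. ∎

Now suppose $g'(0)>1$, and abbreviate $x_n=x_n^1$. Fix $s=\Lambda'(\lambda)>0$ and $\varepsilon>0$. As $t\downarrow0$,

$$Q^m(t\mathbf 1_{[0,\infty)})(-sm)\sim te^{\kappa m}\,\mathbb P(S_m\le-sm).$$

So there are $m$ and $\eta\in(0,\theta_1)$ such that every nondecreasing $F:\mathbb R\to[0,1]$ satisfies

$$Q^mF(x-sm)\ge e^{(\kappa-I(s)-\varepsilon)m}\min(F(x),\eta).\tag{7}$$

For $s<s_*$ the exponential factor can be made at least $1$. The level $\eta$ of any nondecreasing solution then moves left by at least $sm$ every $m$ steps. With (4) and (5), this gives

$$x_{n+k}\le x_n-sk+C_s\qquad(s<s_*).\tag{8}$$

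Call $D=x_n-x$ the *depth* of $(n,x)$. If $k\le\min(n,D/4B)$, all points that influence $u_n(x)$ during the preceding $k$ steps have depth at least $D/2$. At these points $u\le Ce^{-\lambda_0D/2}$. Since $g(t)=e^\kappa t(1+O(t))$, for large $D$ we have

$$u_n(x)=(1+O(1/D))\,e^{\kappa k}P^ku_{n-k}(x).\tag{9}$$

The next lemma is the main tail estimate. The idea of following a flat part of the tail backwards in time comes from [BZ]. Here we need it for all exponents up to $\lambda_*$.

**Lemma 4.** If $g'(0)>1$, then for each $\lambda\in(0,\lambda_*)$ we have $u_n(x)\le C_\lambda e^{\lambda(x-x_n)}$ for all $n,x$.

*Proof.* We find $A$, $D_0$ and $\mu\ge\lambda_*$ such that

$$u_n(x-1)\le\big(e^{-\lambda}+A/D\big)u_n(x)+e^{-\mu D}\qquad\text{whenever } D=x_n-x\ge D_0.\tag{10}$$

Iterating (10) in $x$ gives the bound with any exponent below $\lambda$. This suffices, since $\lambda<\lambda_*$ is arbitrary.

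Fix $\Lambda'(\lambda)<s_0<s_1<s_2<s_3<s_*$ and put $\varepsilon=(s_3-s_2)/16B$. Choose $\mu\ge\lambda_*$ with $\mu\varepsilon>\kappa/8B$. Choose $s_4>s_*$ in the range of $\Lambda'$ with $I(s_4)>16B\mu(1+\varepsilon)$. Below, the constants $C,C'$ do not depend on $A$, and $D_0\geq A$ is large.

We prove (10) by induction on $n$. It is trivial if $u_n(x-1)=0$. Otherwise $D\le B(2n+1)$, so $k=\lfloor D/8B\rfloor$ satisfies $1\le k\le n$. In particular, only the trivial case occurs for $n=0$.

Put $F=u_{n-k}$. Let $\chi(z)$ equal $0$ for $z\le-s_2k$, equal $1$ for $z\ge-s_1k$, and be linear in between. Then

$$P^kF(x-1)=\int\chi(z)q_k(z)F(x-z-1)\,dz+\int(1-\chi(z-1))q_k(z-1)F(x-z)\,dz .$$

In the first integral, (8) shows that $(n-k,x-z)$ has depth at least

$$D+(s_3-s_2)k-C\ge(1+\varepsilon)D.$$

By the induction hypothesis, the first integral is at most

$$\Big(e^{-\lambda}+\frac A{(1+\varepsilon)D}\Big)\int\chi(z)q_k(z)F(x-z)\,dz+e^{-\mu(1+\varepsilon)D}.$$

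The second integral is supported in $z\le-s_0k$. The range $z\le-s_4k$ contributes at most $e^{-kI(s_4)}\le e^{-\mu(1+\varepsilon)D}$. On the remaining range, (2) gives $q_k(z-1)\le e^{-\lambda}q_k(z)$. Also $1-\chi(z-1)\le1-\chi(z)+C/D$. Adding the two bounds,

$$P^kF(x-1)\le\Big(e^{-\lambda}+\frac A{(1+\varepsilon)D}+\frac CD\Big)P^kF(x)+2e^{-\mu(1+\varepsilon)D}.$$

Apply (9) at $x-1$ and at $x$. Since $D\ge A$,

$$u_n(x-1)\le\Big(e^{-\lambda}+\frac A{(1+\varepsilon)D}+\frac{C'}D\Big)u_n(x)+4e^{\kappa k-\mu(1+\varepsilon)D}.$$

Taking $A=C'(1+\varepsilon)/\varepsilon$ and then $D_0$ large gives (10). ∎

### Fronts and their ends

A *front* of speed $c=c(U)$ is an entire solution $U$ with time-independent ends $\alpha_U<\beta_U$ such that each level in $(\alpha_U,\beta_U)$ is attained at a point $cn+o(|n|)$ as $n\to\pm\infty$. We identify a wave $\phi$ with the front $\phi(x-cn)$.

The left end $\alpha$ of a front $U$ is *rigid* if $\alpha$ is attracting from above, or if for some $\lambda>0$

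$$g'(\alpha)e^{\Lambda(\lambda)+\lambda c}<1\quad\text{and}\quad U_n(x)-\alpha\le e^{\lambda(x-cn)+o(|n|)}\ \text{ uniformly in }x .$$

It is *critical* if $\alpha=0$, $g'(0)>1$ and $c=-s_*$. Right ends are treated by reflection. Lemma 2 gives the following property.

> **(R)** Suppose the left end $\alpha$ of $U$ is rigid. For small $\delta>0$, put $a=\max_{[\alpha,\alpha+\delta]}g'$. If $0\le w_n\le U_n-\alpha$ and $w_n\le aPw_{n-1}$ for $n\le n_0$, and (3) holds, then $w_n\equiv0$ for $n\le n_0$.

By (7), every front with left end $0$ has $c\le-s_*$ when $g'(0)>1$.

**Lemma 5.** Each end of a front in $\Omega$ is rigid or critical. The number $\delta$ in (R) can be chosen in terms of the end and the speed only.

*Proof.* Suppose the left end $\alpha$ is repelling from above. If $g'(\alpha)=1$, then $c<0$ by Lemma 3(1). So $\Lambda(\lambda)+\lambda c<0$ for small $\lambda>0$, and Lemma 3(3) gives rigidity.

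If $g'(\alpha)>1$, then $\alpha=0$ by Lemma 3(2). Unless the end is critical, $c<-s_*$. Then $\kappa+\Lambda(\lambda)+\lambda c<0$ for $\lambda$ near $\lambda_*$, and Lemma 4 gives rigidity. ∎

## 4. Every cluster has a uniform speed

For fronts $V,U$, write $V\preceq U$ if $\alpha_V\le\alpha_U<\beta_V\le\beta_U$.

**Lemma 6.** Let $V\preceq U$. If $\alpha_V=\alpha_U$, assume that the left end of $V$ is rigid or critical. If $\beta_V=\beta_U$, assume that the right end of $U$ is rigid or critical. Then $c(V)\ge c(U)$.

*Proof.* Suppose $c(V)<c(U)$. A shared left end cannot be critical for $V$, since that would give $c(U)>-s_*$. So it is rigid for $V$. Likewise, a shared right end is rigid for $U$.

Put $y_n=n(c(U)+c(V))/2$ and $R=B+|c(U)|+|c(V)|$. As $n\to-\infty$ there are $\delta_n\to0$ with

$$V_n\le\alpha_V+\delta_n\ \text{ on }(-\infty,y_n+R],\qquad U_n\ge\beta_U-\delta_n\ \text{ on }[y_n-R,\infty).$$

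So for all sufficiently negative $n$, the function $w_n=(V_n-U_n)^+$ is at most $\delta_n$ and vanishes on $[y_n-R,y_n+R]$.

Consider $w_n^-=w_n\mathbf 1_{x<y_n}$ for such $n$. It vanishes if $\alpha_V<\alpha_U$. Otherwise the mean value theorem gives $w^-_{n+1}\le aPw^-_n$ with $a$ as in (R), so it again vanishes. The part to the right of $y_n$ vanishes in the same way.

Thus $V_n\le U_n$ for very negative $n$, and hence for all $n$. Following a common level as $n\to+\infty$ gives $c(V)\ge c(U)$, a contradiction. ∎

By Lemma 5, this applies to any two fronts $V\preceq U$ in $\Omega$. We next produce such fronts.

**Lemma 7.** Suppose $T_k\to\infty$ and $(x^j_{n_k+T_k}-x^j_{n_k})/T_k\to s$. Then $\Omega_j$ contains a front of speed at most $s$ and a front of speed at least $s$. If $x_n^l-x_n^j\to\infty$ uniformly for $n\in[n_k,n_k+T_k]$, these fronts can be chosen with $l\notin J(U)$.

*Proof.* Discarding the first $\lfloor\sqrt{T_k}\rfloor$ times, we may assume $n_k\to\infty$. The map

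$$(\sigma U)_n(x)=U_{n+1}(x+X_1^j(U))$$

is a homeomorphism of $\Omega_j$. Let $\pi_n=(u_{n+t}(x_n^j+\cdot))_{t\in\mathbb Z}$, with $u_t=u_0$ for $t<0$. The triples $(\pi_n,\pi_{n+1},x^j_{n+1}-x^j_n)$ lie in a compact metric space. Take a weak limit of their empirical measures over the given intervals.

This limit is supported on triples $(U,\sigma U,X_1^j(U))$ with $U\in\Omega_j$, and its first two marginals agree. Its first marginal $\nu$ is therefore $\sigma$-invariant, and $\int X_1^j\,d\nu=s$. Under the additional hypothesis, $l\notin J(U)$ for $\nu$-almost every $U$.

On the invariant set $\{i\in J(U)\}$, apply Birkhoff's theorem to the bounded function $X_1^i-X_0^i$. Almost surely, $X_n^i/n$ has the same limit $c^i(U)$ as $n\to+\infty$ and as $n\to-\infty$. By Poincaré recurrence, $X_n^i-X_n^j=X_0^i(\sigma^nU)$ is almost surely bounded along a subsequence. So $c^i(U)=c^j(U)$.

By (5), almost every $U$ is thus a front. Its speed has mean $s$, which proves the lemma. ∎

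**Proposition 8.** There are $c_1\le\dots\le c_N$ such that

$$\sup_n|x^j_{n+k}-x^j_n-c_jk|=o(k).$$

Every $U\in\Omega$ is a front, and $c(U)=c_j$ for all $j\in J(U)$.

*Proof.* By subadditivity, the limits

$$\overline c_j=\lim_k\frac1k\sup_n(x^j_{n+k}-x^j_n),\qquad \underline c_j=\lim_k\frac1k\inf_n(x^j_{n+k}-x^j_n)$$

exist. A front $U\in\Omega$ with $j\in J(U)$ has speed in $[\underline c_j,\overline c_j]$. By Lemma 7, both endpoints are attained.

*Step 1: both sequences are nondecreasing.* Suppose $\overline c_j>\overline c_{j+1}$, and take a front $U\in\Omega_j$ of speed $\overline c_j$. Then $j+1\notin J(U)$, so $J(U)=\{i,\dots,j\}$ for some $i$, and $d_n=x_n^{j+1}-x_n^i$ is unbounded.

For large $k$, consider the time interval that ends when $d_n$ first reaches $2k$ and starts at the last earlier time with $d_n\le k$. Its length is at least $k/2B$, and $d_n\ge k-2B$ throughout. Over this interval, the increment of $x^i$ is less than that of $x^{j+1}$.

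Along a subsequence, Lemma 7 gives a front $V\in\Omega_i$ with $j+1\notin J(V)$ and $c(V)\le\overline c_{j+1}<c(U)$. Since $V\preceq U$, this contradicts Lemma 6. So $\overline c_j\le\overline c_{j+1}$. By reflection, $\underline c_j\le\underline c_{j+1}$.

*Step 2: they agree.* Otherwise let $j$ be the largest index with $\underline c_j<\overline c_j$. Take a front $U\in\Omega_j$ of speed $\overline c_j$, and put $i=\min J(U)$. Take a front $V\in\Omega_i$ of speed $\underline c_i\le\underline c_j<c(U)$.

For $l>j$ we have $\underline c_l=\overline c_l\ge\overline c_j>c(V)$, so $l\notin J(V)$. Again $V\preceq U$, contradicting Lemma 6.

Finally, if $i,j\in J(U)$ for some $U\in\Omega$, then $x_n^i-x_n^j$ is bounded along a subsequence. Hence $c_i=c_j$, and the last assertion follows from (5). ∎

## 5. Every limit solution is a wave

Property (R) is unavailable at a critical end. There we use a ratio limit instead.

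**Lemma 9.** Suppose $g'(0)>1$ and $c_1=-s_*$. Let $i\in\{0,1\}$. As $D=X_n^1-x\to\infty$,

$$\frac{U_{n+i}(x+h)}{U_n(x)}\to e^{\lambda_*(h+is_*)},$$

uniformly in $n$, in bounded $h$, and in $U\in\Omega$ with $\alpha_U=0$.

*Proof.* All estimates below have this uniformity. We first show that

$$U_n(X_n^1-D)=e^{-\lambda_*D+o(D)}.\tag{11}$$

The upper bound is Lemma 4. For the lower bound, take $s$ slightly larger than $s_*$ and iterate (7). For multiples $k$ of $m$,

$$U_n(X^1_{n-k}-sk)\ge\eta e^{-(I(s)-\kappa+\varepsilon)k}.$$

By Proposition 8, $X^1_{n-k}-sk=X_n^1-(s-s_*)k+o(k)$. Choose $k\sim D/(s-s_*)$ so that this point lies to the left of $X_n^1-D$. Let $\varepsilon\downarrow0$ and then $s\downarrow s_*$. Since $I(s_*)=\kappa$ and $I'(s_*)=\lambda_*$, we obtain (11).

Now put $k=\lfloor D/8B\rfloor$. By (9),

$$U_{n+i}(x+h)=(1+o(1))e^{\kappa(k+i)}\int q_{k+i}(z+h)U_{n-k}(x-z)\,dz.\tag{12}$$

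On the support of the integrand, (11) and Proposition 8 give

$$U_{n-k}(x-z)=U_n(x)e^{-\lambda_*(z+s_*k)+o(k)}.$$

Up to a bounded factor, $e^{\kappa k-\lambda_*(z+s_*k)}q_{k+i}(z+h)$ is the density at $z+h$ of the $\lambda_*$-tilted walk, whose drift is $-s_*$. So for each $\varepsilon>0$, the range $|z+s_*k|>\varepsilon k$ contributes $o(U_n(x))$ to (12).

On the remaining range, (2) gives

$$q_{k+i}(z+h)/q_k(z)=e^{\lambda_*h+i\Lambda(\lambda_*)}\big(1+O(\varepsilon)+o(1)\big).$$

Compare with (12) for $i=h=0$, and use $\kappa+\Lambda(\lambda_*)=\lambda_*s_*$. ∎

**Proposition 10.** Every $U\in\Omega$ is a wave.

*Proof.* Fix $c\in\{c_1,\dots,c_N\}$ and let $\Omega^c=\{U\in\Omega:c(U)=c\}$. We slide all its members at once. Let $h_*$ be the least $h$ such that

$$U_n(x)\le U_{n+1}(x+h)\tag{13}$$

for all $U\in\Omega^c$ and all $n,x$. Then $c\le h_*\le B$. It suffices to prove $h_*=c$, since reflection gives the reverse inequality.

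Suppose $h_*>c$. Equality at one point in (13), with $h=h_*$, would make $U$ a wave of speed $h_*$ by Lemma 1. So the inequality is always strict.

Fix a large $L$, independent of $U$. The sets $\Omega_j$ are compact, and $\Omega$ is invariant under space and time translations. So there is $h\in((c+h_*)/2,h_*)$ such that (13) holds whenever $U\in\Omega^c$ and $|x-X_n^j|\le L$ for some $j\in J(U)$. We show that it then holds everywhere, contradicting the definition of $h_*$.

Fix $U\in\Omega^c$ and put $w_n=(U_n-U_{n+1}(\cdot+h))^+$. By (4), $w_n\le U_n-U_n(\cdot-2B)$. So $\int w_n\le2B$, and (3) holds.

Set $X_n^j=-\infty$ for $j<\min J(U)$ and $X^j_n=+\infty$ for $j>\max J(U)$. For each $\gamma_j\in[\alpha_U,\beta_U]$, let $w^j_n=w_n\mathbf 1_{(X_n^j,X_n^{j+1})}$. It vanishes within distance $L$ of the endpoints of this interval. By (4), (5) and the mean value theorem,

$$w^j_{n+1}\le a_jPw_n^j,\qquad a_j=\max\{g'(t):t\in[\alpha_U,\beta_U],\ |t-\gamma_j|\le\omega(L-2B)\}.$$

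We check that $w^j\equiv0$ in every case, provided $L$ was chosen large enough.

* *$\gamma_j$ is a rigid end.* Apply (R), with the uniform $\delta$ of Lemma 5.
* *$\gamma_j$ is a critical end.* Since $h-c\ge(h_*-c)/2$, Lemma 9 or its mirror image gives (13) at all depths beyond a fixed one.
* *$\gamma_j$ is not an end, and $x_n^{j+1}-x_n^j$ is bounded.* Take $L$ larger than the bound.
* *$\gamma_j$ is not an end, and is attracting on both sides.* Then $a_j\le1$, and Lemma 2(A) applies.

In the remaining case, $\gamma_j$ is not an end and the gap $x_n^{j+1}-x_n^j$ is unbounded. By Lemma 3(2), $\gamma_j$ is repelling on exactly one side, say from above. So $g'(\gamma_j)=1$.

Since the gap is unbounded, some member of $\Omega$ has left end $\gamma_j$. Lemma 3(1) then gives $c=c_{j+1}<0$. Choose $\lambda>0$ with $\Lambda(\lambda)+\lambda c<0$. The function $w^j_n$ is supported to the right of $X_n^j$, so $w^j_n(x)\le e^{\lambda(x-X_n^j)}$. For large $L$ we have $a_je^{\Lambda(\lambda)+\lambda c}<1$, and Lemma 2(B) applies. ∎

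## 6. Uniqueness and the proof of Theorem 1

**Lemma 11.** Let $\psi\preceq\phi$ be waves with the same speed $c$. They are translates of one another in each of the following cases.

1. The left end of $\psi$ is rigid if $\alpha_\psi=\alpha_\phi$, and the right end of $\phi$ is rigid if $\beta_\psi=\beta_\phi$.
2. Both have ends $0,\beta$, with $\beta$ attracting from below, and $c<0$. Moreover $F(x+h)/F(x)\to e^{\lambda_*h}$ as $x\to-\infty$, locally uniformly in $h$, for $F=\phi$ and $F=\psi$.

*Proof.* Put $R=B+|c|$ and $\phi^h=\phi(\cdot+h)$. Take $\delta$ small enough for (R), and less than half the smallest distance between fixed points. Choose $L$ so that

$$\psi\le\alpha_\psi+\delta\ \text{ on }(-\infty,-L+R],\qquad\phi\ge\beta_\phi-\delta\ \text{ on }[L-R,\infty).$$

*Case 1.* We claim that $\psi\le\phi^h$ on $[-L,L-h]$ implies $\psi\le\phi^h$ everywhere. Let $w^-$ and $w^+$ be the parts of $(\psi-\phi^h)^+$ on $x<-L$ and on $x>L-h$. Where $w^+>0$ we have $\psi>\beta_\phi-\delta$, so $x>-L+R$. The two parts are thus separated by more than $R$.

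A part vanishes if the corresponding ends differ. Otherwise $w^\pm(x-cn)$ satisfies the hypotheses of (R) or its mirror image, and again vanishes. This proves the claim.

For $h>2L$ the interval is empty, so $\psi\le\phi^h$. Since $\alpha_\phi<\beta_\psi$, there is a least $h_*$ with $\psi\le\phi^{h_*}$. If this inequality were strict everywhere, compactness and the claim would allow a smaller $h$. So equality holds somewhere, and Lemma 1 gives $\psi=\phi^{h_*}$.

*Case 2.* Define $d(x)$ by $\phi(x+d(x))=\psi(x)$, and fix $\varepsilon>0$. For all sufficiently negative $y$, the ratio limits give $\psi<\phi^{d(y)+\varepsilon}$ on $[y-R,y]$. For $h\ge d(y)+\varepsilon$, the argument for $w^+$ shows that $\psi\le\phi^h$ on $[y,L-h]$ implies the same on $[y,\infty)$.

Let $h_*$ be the least $h\ge d(y)+\varepsilon$ with $\psi\le\phi^h$ on $[y,\infty)$. This inequality is strict at $h_*$. Indeed, a leftmost contact point $x>y$ would force contact on $x+c-\operatorname{supp}q$, and this set contains a point of $[y-R,x)$.

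By compactness, therefore, $h_*=d(y)+\varepsilon$. So $d\le d(y)+\varepsilon$ on $[y,\infty)$. Exchanging the two waves gives $d\ge d(y)-\varepsilon$ on $[y+\varepsilon,\infty)$. Letting $y\to-\infty$ and then $\varepsilon\to0$ shows that $d$ is constant. ∎

**Proof of Theorem 1.** Every sequence of times tending to infinity has a subsequence along which, for each $j$, the solution centred at $x_n^j$ converges. By Proposition 10 the limits are waves. If two of them cross a common level, they cross a common $\theta_l$, and so are translates.

We thus obtain waves whose ranges are consecutive intervals covering $[0,1]$ apart from their endpoints. By Proposition 8, their speeds are nondecreasing from bottom to top. Call this family a *limit terrace*.

*Its endpoints are exactly the platforms.* Every other fixed point is crossed by one of its waves. Conversely, suppose that some wave $W$ crosses an endpoint $p$. Let $V,V'$ be the waves of the limit terrace with

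$$\alpha_V\le\alpha_W<\beta_V\le p\le\alpha_{V'}<\beta_W\le\beta_{V'}.$$

Then $V\preceq W\preceq V'$. Only a left end can be shared with $V$, and only a right end with $V'$. Lemmas 5 and 6 therefore give

$$c(V)\ge c(W)\ge c(V')\ge c(V).$$

So all three speeds are equal. If this speed is nonnegative, the left end of $V$ is not critical, so it is rigid. Lemma 11(1) then makes $W$ a translate of $V$. If the speed is negative, the right end of $V'$ is rigid, and $W$ is a translate of $V'$. Both are impossible, since $W$ crosses $p$.

*Its waves are unique.* Take two limit terraces, possibly from different initial data, and consider their waves with ends $p_{i-1},p_i$. Lemma 6, applied in both directions, shows that the speeds agree. If neither end is critical, Lemma 11(1) shows that the waves are translates.

If the left end is critical, the speed is negative. By the mirror image of Lemma 3(1), the right end is then attracting from below. Lemmas 9 and 11(2) show that the waves are translates. A critical right end is symmetric.

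*Convergence.* For each $i$, fix $j$ with $p_{i-1}<\theta_j<p_i$. Let $\phi_i$ be the wave just identified, normalized by $\phi_i(0)=\theta_j$, and put $m_n^i=x_n^j$. All subsequential limits agree, so for every $l\in\mathbb Z$,

$$u_{n+l}(m_n^i+x)\to\phi_i(x-lv_i)$$

locally uniformly in $x$. Hence $m^i_{n+1}-m^i_n\to v_i$ and $m_n^{i+1}-m_n^i\to\infty$. Monotonicity of $u_n$ upgrades the local convergence to the stated uniform convergence.

Assertion 2 follows from Lemma 3(2). For assertion 1, let $W$ be any wave with ends $p_{i-1},p_i$.

If $p_{i-1}$ is repelling from above, Lemma 3(1) gives $v_i<0$. Its mirror image then shows that $p_i$ is attracting from below. So the right end of $W$ is rigid, and Lemma 6 gives $v_i\ge c(W)$. The second case is symmetric. In the remaining case all ends are rigid, and Lemmas 6 and 11(1) show that $W$ is a translate of $\phi_i$. ∎

**Proof of the Corollary.** The distribution function of the $j$-th cluster is $u_n$ truncated to $[\gamma_{j-1},\gamma_j]$ and rescaled to $[0,1]$. If $p_{i-1}<\theta_j<p_i$, its median is $m_n^i+\phi_i^{-1}(\theta_j)+o(1)$. This gives parts 1 and 2. Each condition in part 3 is equivalent to $r=1$. ∎

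## 7. Proof of Theorem 2

We combine Theorem 1 with a local stability argument in the manner of Fife–McLeod [FM] and Rothe [Ro].

Write $\phi=\phi_i$, with speed $c$ and ends $\alpha,\beta$. Put $b_n=m_n^i-cn=o(n)$ and $Q_cF=(QF)(\cdot+c)$. The wave is $C^1$, with

$$\phi'(x)=g'(P\phi(x+c))\,P\phi'(x+c).$$

Moreover $\phi'>0$. A zero at $x$ would force $\phi'=0$ on $x+2c-\operatorname{supp}q_2$, which contains an interval.

Condition (b) forces $c<0$, so at most one end is of type (b). By reflection, assume that the upper end is of type (a).

If the lower end is of type (a), put $\chi=1$. Otherwise put $\chi(x)=\min(1,e^{\lambda x})$. Here $\lambda>0$ is chosen so that $g'(0)e^{\Lambda(\lambda)+\lambda c}<1$, and so that Lemma 3(3) or Lemma 4 holds with a larger exponent.

Let $z_n$ be $u_n(\cdot+cn)$ truncated to $[\alpha,\beta]$. Theorem 1 and the tail bound give

$$\sup_x|z_n(x+b_n)-\phi(x)|/\chi(x)\to0.\tag{14}$$

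*The truncation error is small.* Put $e_n=z_{n+1}-Q_cz_n$. By (a), the neighbouring waves move away at linear speed. Use the exponential form of (5). On any window of length $2B$, and up to an error exponentially small in $n$, the values of $u_n$ lie in just one of $[0,\alpha]$, $[\alpha,\beta]$ and $[\beta,1]$. Truncation commutes with $Q$ on functions with values in any one of these intervals. So $\|e_n\|_\infty$ is exponentially small.

In case (b), $e_n$ also vanishes to the left of $b_n-C$. Since $b_n=o(n)$, in both cases there is $\rho<1$ such that, for all large $n_0$,

$$|e_n(x)|\le\rho^n\chi(x-b_{n_0})\qquad(n\ge n_0).\tag{15}$$

*Stability.* By the mean value theorem and the choice of $\chi$, there are $L$ and $\rho'<1$ with the following property. For small $\varepsilon$, for $|t|\le1$, and for $F$ with values in $[\alpha,\beta]$,

$$F\le\phi(\cdot+t)+\varepsilon\chi\quad\Longrightarrow\quad Q_cF\le\phi(\cdot+t)+\varepsilon\big(\rho'\chi+G\mathbf 1_{[-L,L]}\big).$$

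The corresponding statement for lower bounds also holds. Enlarge $\rho$ so that $\rho'<\rho<1$, and put $K=G/\min_{[-L-1,L+1]}\phi'$.

Fix a small $\varepsilon$ with $K\varepsilon/(1-\rho)\le1$. Take $n_0$ so large that (15) holds, the supremum in (14) is at most $\varepsilon$ at time $n_0$, and $\rho^{n_0}\le(\rho-\rho')\varepsilon$. Put

$$\varepsilon_n=\varepsilon\rho^{n-n_0},\qquad t_n=K\sum_{l=n_0}^{n-1}\varepsilon_l .$$

Induction on $n\geq n_0$ gives

$$\phi(x-t_n)-\varepsilon_n\chi(x)\le z_n(x+b_{n_0})\le\phi(x+t_n)+\varepsilon_n\chi(x).$$

Indeed, the extra shift $K\varepsilon_n$ absorbs the term $G\varepsilon_n\mathbf 1_{[-L,L]}$, and the margin $(\rho-\rho')\varepsilon_n\chi$ absorbs $e_n$.

Therefore $\limsup_n|b_n-b_{n_0}|\le K\varepsilon/(1-\rho)$. Since $\varepsilon$ is arbitrary, $(b_n)$ is Cauchy. ∎
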